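\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{criterion}{Fibration Criterion}
\newtheorem*{positivity}{Positivity Theorem}
\newtheorem*{realization}{Realization Theorem}
\newtheorem*{basket}{Basket Theorem}
\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{construction}{Construction}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}
\newtheorem*{questions}{Questions}
\newtheorem*{hist}{Historical note}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\Int{\operatorname{Int}}
\newcommand\MN{\mathcal{MN}}
\newcommand\good{\mbox{M-M--good}}
\renewcommand\phi{\varphi}
\renewcommand\Re{\operatorname{Re}}
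\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Milnor fibrations and positive monodromy]
{Milnor maps that fiber knots and links,\\
and positive factorizations of the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Milnor map of a holomorphic function $F$ on a $3$--sphere in $\C^2$ is
$F/|F|$. We show that a strongly quasipositive fibered link is fibered by the
Milnor map of a polynomial, on some strictly pseudoconvex sphere, if and only
if its monodromy is a product of right-handed Dehn twists. Necessity comes
from a product structure on the Levi-flat hypersurfaces that fill the pages.
For sufficiency we show that every Lefschetz fibration of the $4$--ball is the
restriction of a polynomial. On the round sphere we construct Milnor
fibrations for all non-split closed positive braids. These results answer four
questions of Hirasawa and Rudolph. In particular, no Milnor map realizes the
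Morse--Novikov number of the $(2,1)$-cable of the trefoil.
\end{abstract}

\maketitle

\section{Introduction; statement of results}

Let $F$ be holomorphic near a round ball in $\C^2$, with zero set meeting the
boundary sphere $S^3$ transversally in a link $L$. The \emph{Milnor map}
$\phi_F=F/|F|\colon S^3\setminus L\to S^1$ is a fibration if the ball is a
small neighborhood of a singular point \cite{Milnor}. At other radii it may
have critical points. The links that occur, called transverse $\C$-links, are
up to isotopy the quasipositive links \cite{Rudolph83,BO}. Much less has been
known about the maps that occur. Hirasawa and Rudolph call $L$ \emph{\good} if,
up to isotopy, it has a Milnor map (of a holomorphic or meromorphic function)
that is a Morse map with the least possible number $\MN(L)$ of critical points.
For a fibered link this means that some Milnor map is a fibration. They asked
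\cite[\S3]{HR} whether the following are \good:
\begin{enumerate}
\item[(Q1)] all transverse $\C$-links;
\item[(Q2)] all strongly quasipositive links;
\item[(Q3)] all strongly quasipositive fibered links;
\item[(Q4)] the closed positive braid in their Figure~1.
\end{enumerate}
The third question asks for a converse to Milnor's fibration theorem.

Earlier results concern either special radii or functions that are not
holomorphic. Very large spheres are treated in \cite{NR,Bodin}. Many links are
known to be fibered by arguments of polynomials in $z,\bar z,w$
\cite{BD,Bode}. Every Stein domain can be deformed to one that has
\emph{some} holomorphic Lefschetz fibration \cite{LP,GP}, but one does not get
to prescribe the open book on the boundary.

In this paper we determine which strongly quasipositive links have a Milnor
fibration, when the sphere is allowed any strictly pseudoconvex shape. Call a
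mapping class \emph{positive} if it is a product of right-handed Dehn twists.

\begin{criterion}
For a strongly quasipositive fibered link $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] The monodromy of $L$ is positive.
\item[(b)] $L$ is fibered by the Milnor map of a polynomial on the boundary of
a strictly pseudoconvex $4$--ball in $\C^2$.
\item[(c)] $L$ is fibered by the Milnor map of a holomorphic function on the
boundary of a Stein domain diffeomorphic to $D^4$.
\end{enumerate}
\end{criterion}

Section~\ref{prelim} fixes terminology. Section~\ref{fillings} shows that the
hypersurfaces $\arg F=\theta$ are products, and Section~\ref{monodromies}
deduces the following theorem, which gives (c)$\Rightarrow$(a).

\begin{positivity}
Let $X$ be a Stein domain of complex dimension $2$, and let $\phi_F$ be a
Milnor fibration of $\partial X$ with page $S$. Let $C$ be the fiber of $F$ in
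$X$ over a small regular value. Then $\chi(S)\le\chi(C)$. If equality holds,
the monodromy is a product of $\chi(X)-\chi(S)$ right-handed Dehn twists.
\end{positivity}

Nothing is assumed here about the fibers of $F$ over values far from $0$. They
may be tangent to $\partial X$ and may gain or lose handles, so $F$ need not be
a Lefschetz fibration over any disk containing its critical values.
Section~\ref{words} proves the next theorem, which gives (a)$\Rightarrow$(b).

\begin{realization}
Every Lefschetz fibration of $D^4$ over the disk is isomorphic to the
restriction of a polynomial $\C^2\to\C$ to a compact domain with corners. Its
boundary open book is the Milnor fibration of a polynomial on the boundary of a
strictly pseudoconvex $4$--ball in $\C^2$.
\end{realization}

Sections~\ref{braids} and \ref{bad} return to the round sphere.

\begin{basket}
Every link that bounds a positive Hopf-plumbed basket, and in particular every
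non-split closed positive braid, is fibered by the Milnor map of a polynomial
on the round sphere.
\end{basket}

So the answer to (Q4) is yes. The answers to (Q1), (Q2) and (Q3) are no: in
every genus $g\ge2$ there is a strongly quasipositive fibered knot that is not
\good\ (Cor.~\ref{answers}). The simplest example is the $(2,1)$-cable of the
right-handed trefoil. It has $\MN=0$, while the least number of critical points
of a Milnor map that is Morse is exactly $2$.

The Realization Theorem uses the stabilization theorem in the preprint
\cite{BHH} of Breen, Honda and Huang. The Positivity Theorem, the Basket
Theorem and the answers to (Q1)--(Q4) do not. We have not been able to make the
sphere in (b) round in general.

\begin{questions}
Is every fibered link with positive monodromy \good? Is there a constant $k$
such that every strongly quasipositive fibered link has a Milnor map with at
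most $k$ critical points?
\end{questions}

\section{Preliminaries and generalities}\label{prelim}

Manifolds are oriented, and $\tau_c$ is the right-handed Dehn twist about $c$.
Mapping classes fix the boundary pointwise. Lefschetz fibrations have fibers
with non-empty boundary, and only positive critical points.

A \emph{Stein domain} is a compact connected set $X=\{\rho\le0\}$ in a Stein
surface, where $\rho$ is strictly plurisubharmonic near $X$ and $d\rho\ne0$ on
$\partial X$. Its boundary is connected. It is a \emph{Stein ball} if it is
diffeomorphic to $D^4$. Compact strictly pseudoconvex domains in $\C^2$ are
Stein domains.

\begin{definitions}
Let $F$ be holomorphic near $X$. We always assume that $0$ is a regular value
of $F|\partial X$ and that the link $L=F^{-1}(0)\cap\partial X$ is non-empty.
The \emph{Milnor map} is $\phi_F=F/|F|\colon\partial X\setminus L\to S^1$. If
it has no critical points, it is a \emph{Milnor fibration}. It is then an open
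book, whose \emph{pages} $S_\theta=L\cup\phi_F^{-1}(e^{i\theta})$ are connected
surfaces with boundary $L$. Its \emph{monodromy} is the first return map in the
direction of increasing $\theta$.
\end{definitions}

\begin{lem}\label{generic}
Let $\phi_F$ be a Milnor fibration.
\begin{enumerate}
\item $F$ has finitely many critical points in $X$. Its fibers over small
regular values are all diffeomorphic to one surface $C$, which has no closed
component.
\item After a $C^\infty$-small perturbation of $F$ and $\rho$, the Milnor map
is still a fibration, and the open book and $C$ are unchanged up to
diffeomorphism.
\item By such a perturbation we can arrange that the critical points are
non-degenerate, and that their values are non-zero, have distinct arguments,
and are regular values of $F|\partial X$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $dF\ne0$ along $\partial X$, the critical set is a compact analytic
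subset of a Stein surface, hence finite. For the same reason no fiber contains
a compact curve. Over a small disk about $0$ the map $F|\partial X$ is a
submersion. This gives (1), and it shows that the absence of critical points of
$\phi_F$ near $L$ is an open condition. Away from $L$ it is open by
compactness, and (2) follows.

For (3), embed the Stein surface in $\C^N$ and add a small generic linear
function to $F$. This makes the critical points non-degenerate. Then move the
critical values independently, by adding small holomorphic functions whose
differentials vanish at the critical points. Finally replace $\rho$ by
$\rho+\e$. By Sard's theorem, for almost every small $\e$ the new boundary is
transverse to the finitely many singular fibers.
\end{proof}

A link is \emph{strongly quasipositive} if it bounds a quasipositive Seifert
surface. Rudolph \cite{Rudolph93} deduced from the work of Kronheimer and
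Mrowka \cite{KM} that a quasipositive surface has maximal Euler characteristic
among the smooth surfaces in $D^4$ with the same boundary and no closed
components. A fiber surface has maximal Euler characteristic among Seifert
surfaces. Hence:

\begin{thm}[Rudolph]\label{slice}
Let $L$ be a strongly quasipositive fibered link with page $S$. If
$C\subset D^4$ is a smooth compact surface with boundary $L$ and no closed
component, then $\chi(C)\le\chi(S)$. \qed
\end{thm}

\section{Levi-flat fillings of pages}\label{fillings}

In this section and the next, $\phi_F$ is a Milnor fibration of $\partial X$
satisfying Lemma~\ref{generic}(3), and $C=F^{-1}(0)\cap X$. Call $\theta$
\emph{regular} if the ray $R_\theta=e^{i\theta}[0,\infty)$ contains no critical
value of $F|X$. In that case
\[
M_\theta=F^{-1}(R_\theta)\cap X
\]
is a compact $3$--manifold with boundary $C\cup S_\theta$ and a corner along
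$L$.

\begin{prop}\label{product}
Let $\theta$ be regular, $M=M_\theta$ and $S=S_\theta$. Let $A\subset\Int M$ be
a compact surface, possibly empty, contained in one fiber of $F$. Then there are
a vector field $V$ on $M$ and a splitting $S=S^-\cup S^+$ along a closed
$1$--manifold $\Gamma\subset\Int S$, with $L\subset S^-$, such that the
following hold for $P=C\cup S^-$.
\begin{enumerate}
\item[(a)] The orbit in $M$ through a point of $\Gamma$ is that point. Every
other orbit is an arc from $P\setminus\Gamma$ to $S^+\setminus\Gamma$. The flow
identifies $M$ with the quotient of $P\times[0,1]$ in which each segment
$\{p\}\times[0,1]$, $p\in\Gamma=\partial P$, is collapsed to a point.
\item[(b)] Each orbit meets $A$ at most once, and crosses it transversally in
the direction of increasing $|F|$.
\item[(c)] Each component of $S^-$ meets both $L$ and $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
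The function $h=e^{-i\theta}F\colon M\to[0,\infty)$ has no critical points, and
its level sets are complex curves. Let $\nu$ be a vector field along $S$,
tangent to $M$, with $d\rho(\nu)=1$. The critical points of $h|S$ form a compact
subset of $\Int S$. At such a point $p$ we have $d\rho=\lambda\,dh$ on $T_pM$,
where $\lambda=1/dh(\nu)\ne0$. Call $p$ an \emph{exit} if $\lambda>0$ and an
\emph{entry} if $\lambda<0$.

The function $\rho-\lambda h$ on $M$ is critical at $p$. The plane $T_pS$ is
also tangent to the fiber $\Lambda$ of $F$ through $p$. Computing the Hessian of
$\rho-\lambda h$ on this plane, first along $S$ and then along $\Lambda$, gives
\[
-\lambda\operatorname{Hess}_p(h|S)=\operatorname{Hess}_p(\rho|\Lambda).
\]
The right side has positive trace, because $\rho|\Lambda$ is strictly
subharmonic. Therefore
\begin{equation}\label{sign}
\begin{gathered}
\operatorname{Hess}(h|S)\text{ has a negative direction at each exit}\\
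\text{and a positive direction at each entry.}
\end{gathered}\tag{$*$}
\end{equation}
By compactness, \eqref{sign} survives $C^2$-small perturbations of $h$. Perturb
$h$ near the critical set of $h|S$, and away from $C\cup A$, so that $h|S$
becomes a Morse function with distinct critical values. Keep the name $h$. By
\eqref{sign}, every interior local minimum of $h|S$ is an entry and every local
maximum is an exit.

Choose a gradient-like vector field $Y$ for $h|S$ with no trajectory joining two
saddles. A trajectory from an exit to an entry would have to join two saddles,
so there is none. Two consecutive critical points that are not joined by a
trajectory can be interchanged without changing the gradient-like field
\cite[Theorem~4.1]{MilnorH}. Repeating this, we obtain a Morse function $g$ on
$S$ for which $Y$ is gradient-like, with $g<0$ on $L$ and at the entries, and
$g>0$ at the exits. Put
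\[
S^-=\{g\le0\},\qquad \Gamma=\{g=0\},\qquad S^+=\{g\ge0\}.
\]

Along $S$, let $V=Y+\delta g\nu$. Near the critical points of $h|S$ we have
$g\,dh(\nu)>0$ and $dh(Y)\ge0$, and elsewhere $dh(Y)$ has a positive lower
bound. So $dh(V)>0$ if $\delta>0$ is small. Extend $V$ over $M$, and slightly
beyond, keeping $dh(V)>0$. This proves (b), since $A$ lies in a level set of
$h$. It also shows that every orbit leaves $M$ in finite time in both
directions.

Along $S$ we have $V\rho=\delta g$. So $V$ points into $M$ along
$P\setminus\Gamma$ and out of $M$ along $S^+\setminus\Gamma$. At a point of
$\Gamma$ the vector $V=Y$ is tangent to $S$, and
\[
V(V\rho)=\delta\,dg(Y)>0.
\]
The orbit through such a point therefore lies outside $M$ just before and just
after it, and nearby orbits leave $M$ quickly in both directions. All other
orbits enter and leave transversally. Hence the times of entering and leaving
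are continuous functions on $M$, and (a) follows.

Since $S$ is connected and $S^+\ne\emptyset$, each component of $S^-$ meets
$\Gamma$. A component that missed $L$ would be a component of $P$. The flow
would carry it onto a component of $S^+$ with the same boundary, and together
they would form a closed surface in $S$. This is impossible, which proves (c).
\end{proof}

\begin{cor}\label{collar}
$\chi(S)\le\chi(C)$, with equality if and only if $S^-$ is a collar of $L$ in
$S$.
\end{cor}

\begin{proof}
By (a), $S^+$ is homeomorphic to $C\cup S^-$, so
$\chi(S)=\chi(C)+2\chi(S^-)$. By (c), each component of $S^-$ has Euler
characteristic at most $0$, with equality only if it is an annulus joining $L$
to $\Gamma$.
\end{proof}

\begin{hist}
Exits and entries are the two kinds of complex points of a surface in a
pseudoconvex boundary, familiar from filling by holomorphic disks
\cite{Eliashberg}. The passage from $h|S$ to $\Gamma$ is Giroux's construction
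of the dividing set of a convex surface \cite{Giroux}. In the ball, the
inequality in Cor.~\ref{collar} is an instance of Bennequin's inequality.
\end{hist}

\section{Monodromies of Milnor fibrations}\label{monodromies}

Choose a tubular neighborhood $C\times D^2$ of $C$ on which $F$ is the
projection. On the complement of the critical points of $F$, choose a vector
field $Z$ that is tangent to $\partial X$, equals the rotation field on
$C\times D^2$, and satisfies $Z(\arg F)=1$ off $C$. This is possible because
$\phi_F$ is a fibration. The flow of $Z$ on $\partial X$ carries pages to
pages. We write $\Phi$ for any of these maps. Up to isotopy rel $L$ they do not
depend on $Z$, and the time-$2\pi$ map is the monodromy $\psi$.

\begin{lem}\label{count}
$F$ has exactly $\chi(X)-\chi(C)$ critical points in $X$.
\end{lem}

\begin{proof}
They are Morse critical points of index $2$ for $\arg F$. On
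$X\setminus(C\times\Int D^2)$ there is a gradient-like field for $\arg F$ that
equals $Z$ near the boundary, and so is tangent to the boundary and non-zero
there. By the Poincar\'e--Hopf theorem, its number of zeros is the Euler
characteristic of this manifold, which is $\chi(X)-\chi(C)$.
\end{proof}

\begin{proof}[Proof of the Positivity Theorem]
We may assume Lemma~\ref{generic}(3), and that $\theta=0$ is regular. The
inequality is Cor.~\ref{collar}. Suppose that $\chi(S)=\chi(C)$.

For regular $\theta$, define a \emph{transfer} to be a homeomorphism
$u_\theta\colon C\to S_\theta$ that is the identity on $L$ and is homotopic in
$M_\theta$, rel $L$, to the inclusion of $C$. Transfers exist. Indeed, by
Cor.~\ref{collar} the surface $S^-$ is a collar, and absorbing it gives
homeomorphisms $C\cong P$ and $S^+\cong S_\theta$. Composing these with the map
$k\colon P\to S^+$ that follows the orbits of $V$ gives a transfer. By
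Prop.~\ref{product}(a), $M_\theta$ deformation retracts to $S_\theta$. So any
two transfers are homotopic rel $L$ as maps to $S_\theta$, and hence isotopic
rel $L$. Transfers preserve orientation, since $C$ and $S_\theta$ induce the
same orientation on $L$.

If every angle in $[\theta',\theta'']$ is regular, the flow of $Z$ gives a
diffeomorphism $M_{\theta'}\to M_{\theta''}$ that is the identity on $C$. Hence
\begin{equation}\label{nojump}
\Phi\circ u_{\theta'}\simeq u_{\theta''}.
\end{equation}
We claim that, if $[\theta',\theta'']$ is a short interval about the argument of
a critical value, then
\begin{equation}\label{jump}
\Phi\circ u_{\theta'}\simeq u_{\theta''}\circ\tau_c
\end{equation}
for some simple closed curve $c\subset C$.

Enclose the critical value in the interior of a box
\[
B=\{re^{i\theta}: a\le r\le b,\ \theta'\le\theta\le\theta''\}
\]
so small that $F|\partial X$ is a submersion over $B$. Away from the critical
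point, choose a connection for $F$ over $B$ that is tangent to $\partial X$ and
flat on $\partial X$. We may assume that, over $B$, the field $Z$ is the
horizontal lift of $\partial/\partial\theta$.

Map $M_{\theta'}$ to $M_{\theta''}$ as follows. Where $|F|\le a$ or $|F|\ge b$,
use the flow of $Z$. Where $|F|=r\in[a,b]$, use parallel transport out to radius
$b$, across to the angle $\theta''$, and back in to radius $r$. The two rules
agree where $|F|=b$. By flatness, they combine on $S_{\theta'}$ to give $\Phi$.
On the fiber over $ae^{i\theta'}$, the second rule is the first rule preceded by
the counterclockwise holonomy $\tau$ around $\partial B$. By the
Picard--Lefschetz theorem, $\tau$ is isotopic rel boundary to a right-handed
Dehn twist. After absorbing this isotopy into the second rule, we may assume
that $\tau$ is a right-handed Dehn twist supported inside an annulus $A$ in the
interior of that fiber.

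Thus $M_{\theta''}$ is obtained by cutting $M_{\theta'}$ along $A$ and gluing
each point $p$ of the side $|F|\ge a$ to the point $\tau(p)$ of the side
$|F|\le a$. This identification is the identity on $C$ and is $\Phi$ on the
page.

Apply Prop.~\ref{product} to $M_{\theta'}$ and $A$. By (b), the flow projects
$A$ onto an embedded annulus in $P$, preserving orientation. Let $\tau'$ be the
corresponding right-handed twist of $P$. After regluing, the pieces of the
orbits fit together into a product structure on $M_{\theta''}$ of the kind in
(a). The new orbit that starts at $\tau'(p)$ ends at $k(p)$. So the new map
$P\to S^+$ is $k\circ\tau'^{-1}$. Absorbing the collars gives \eqref{jump}.

Now let $\theta$ run from $0$ to $2\pi$. From \eqref{nojump} and \eqref{jump} we
get
\[
\psi\circ u_0\simeq u_0\circ\tau_{c_n}\cdots\tau_{c_1},
\]
where $n$ is the number of critical points of $F$. Lemma~\ref{count} gives
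$n=\chi(X)-\chi(S)$.
\end{proof}

\begin{cor}\label{basis}
Let a strongly quasipositive link be the binding of a Milnor fibration on the
boundary of a Stein ball, with page $S$. Then the monodromy is
$\tau_{c_n}\cdots\tau_{c_1}$, where $c_1,\dots,c_n$ represent a basis of
$H_1(S;\Z)$.
\end{cor}

\begin{proof}
Theorem~\ref{slice} gives $\chi(C)\le\chi(S)$. So the Positivity Theorem
applies, with $n=1-\chi(S)=b_1(S)$. The first homology of an open book is the
cokernel of the map $H_1(S,\partial S)\to H_1(S)$,
$\alpha\mapsto\psi(\alpha)-\alpha$, whose image lies in the span of the $c_j$.
Here the cokernel is zero. So the $c_j$ span $H_1(S)$, and hence form a basis.
\end{proof}

\begin{remarks}
(1) The inequality $\chi(S)\le\chi(C)$ can be strict. The Milnor map of
$z(zw+1)$ on a large sphere is a fibration \cite[Example~3]{HR}. There $C$ is
the union of a disk and an annulus, while $S$ is connected with three boundary
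components.

(2) If $X$ is a ball and $C$ is a disk, then $F$ has no critical points, by
Lemma~\ref{count}. So the Milnor fibration extends to a fibration of
$X\setminus C$. By Prop.~\ref{product}, the closures of its fibers are
handlebodies.
\end{remarks}

\begin{hist}
When $F$ is a Lefschetz fibration over a disk containing all its critical
values, positivity of the monodromy is classical Picard--Lefschetz theory. For
links at infinity compare \cite{NR}, and for functions on singular surface germs
see Portilla Cuadrado \cite{Portilla}.
\end{hist}

\section{Milnor fibrations from positive words}\label{words}

A \emph{word} $\omega=(\Sigma;c_1,\dots,c_n)$ consists of a compact connected
surface with non-empty boundary and a sequence of simple closed curves in its
interior, taken up to isotopy and diffeomorphism. It determines, up to
isomorphism, a Lefschetz fibration $W(\omega)\to D^2$ with fiber $\Sigma$ and
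vanishing cycles $c_j$ \cite{Kas}. The boundary is an open book with monodromy
$\tau_{c_n}\cdots\tau_{c_1}$. Changing the system of vanishing paths changes
$\omega$ by \emph{Hurwitz moves} and \emph{cyclic permutations}. To
\emph{stabilize} $\omega$ along a proper arc $\alpha\subset\Sigma$, attach a
band to $\Sigma$ at the ends of $\alpha$, and append to the sequence the union of
$\alpha$ and the core of the band.

\begin{thm}[Cieliebak--Eliashberg; Breen--Honda--Huang]\label{moves}
Suppose that $\partial W(\omega)$ is $S^3$ and that each $c_j$ is non-zero in
$H_1(\Sigma)$. Then $\omega$ is obtained from $(D^2;\emptyset)$ by Hurwitz
moves, cyclic permutations, stabilizations and destabilizations.
\end{thm}

\begin{proof}
A homologically non-trivial curve in a complete Weinstein surface is isotopic to
an exact Lagrangian. So $\omega$ underlies an abstract Weinstein Lefschetz
fibration in the sense of \cite{GP}. Every Weinstein filling of $S^3$ is
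deformation equivalent to the standard ball \cite[Theorem~16.6]{CE}. Two
abstract Weinstein Lefschetz fibrations with Weinstein homotopic total spaces
are related by deformations and the listed moves \cite[Corollary~1.3.3]{BHH}.
\end{proof}

The moves do not change the diffeomorphism type of $W(\omega)$. So every word in
the sequence has total space $D^4$, and its curves form a basis of
$H_1(\Sigma)$.

Call a polynomial $F$ on $\C^2$ \emph{generic} if its top-degree form has no
repeated factor and its critical points are non-degenerate, with distinct
values. Every polynomial is a limit of generic ones. We use two standard facts
about generic polynomials (see \cite{Broughton}). The fibers over a compact set
of values are transverse to all large spheres, so that $F$, cut down to a large
ball, is a Lefschetz fibration over any given disk. And the vanishing cycles of
a complete system of vanishing paths form a basis for the first homology of the
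regular fiber, which is connected.

\begin{definitions}
A generic polynomial $F$ \emph{carries} $\omega$ if $\Sigma$ embeds, preserving
orientation, in a regular fiber $F^{-1}(v_0)$, and $c_1,\dots,c_n$ are the
vanishing cycles of vanishing paths $\gamma_1,\dots,\gamma_n$ that leave $v_0$
in counterclockwise order and are otherwise disjoint. The polynomial may have
other critical values.

A \emph{piece} of a holomorphic function $G$ is a compact domain with corners
$W$ on which $G$ is a Lefschetz fibration onto a closed topological disk
$Q\subset\C$. In particular $G$ is a submersion on the \emph{horizontal
boundary} of $W$, the union of the boundaries of the fibers.
\end{definitions}

Pieces are stable: a holomorphic function that is uniformly close to $G$ near
$W$ has a nearby isomorphic piece, over a slightly smaller disk.

\begin{lem}\label{carry}
Let $F$ carry $\omega$.
\begin{enumerate}
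\item Over a thin disk neighborhood $Q$ of $\{v_0\}\cup\bigcup\gamma_j$, there
is a piece of $F$ isomorphic to $W(\omega)$, with fiber $\Sigma$ over $v_0$.
\item $F$ carries every word obtained from $\omega$ by a Hurwitz move, a cyclic
permutation or a destabilization.
\item If the $c_j$ form a basis of $H_1(\Sigma)$, then no component of
$F^{-1}(v_0)\setminus\Sigma$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Over $Q$, and inside a large ball, $F$ is a Lefschetz fibration whose fiber
$\widehat\Sigma$ contains $\Sigma$ and whose vanishing cycles lie in $\Sigma$. It
is therefore isomorphic to the union of $W(\omega)$ and the trivial bundle with
fiber $\widehat\Sigma\setminus\Int\Sigma$. This proves (1). For (2), change the
paths inside $Q$, or discard one path and one band.

For (3), extend the $\gamma_j$ to a complete system. This shows that the $c_j$
are independent in $H_1(F^{-1}(v_0))$, so $H_1(\Sigma)$ injects into that group.
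The boundary of a bounded complementary component would then be null-homologous
in $\Sigma$, and so would be all of $\partial\Sigma$. The fiber would contain a
closed surface, which is impossible.
\end{proof}

\begin{lem}\label{stabilize}
Suppose that $\omega$ is carried by a generic polynomial, and that the $c_j$ form
a basis of $H_1(\Sigma)$. Then every stabilization of $\omega$ is carried by a
generic polynomial.
\end{lem}

\begin{proof}
Let $F$ carry $\omega$, and let $\alpha$ be the stabilizing arc. After an affine
change of $F$, we may assume that $v_0=0$ and that the positive real axis leaves
$0$ between $\gamma_n$ and $\gamma_1$. Let $W\to Q$ be the piece in
Lemma~\ref{carry}(1). We will graft the function $x(1-x-y^2)$ onto $W$ along
$\alpha$.

\smallskip\noindent\emph{Step 1: a coordinate along $\alpha$.}
Take a large round ball that contains $W$ in its interior and has boundary
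transverse to $F^{-1}(0)$. By Lemma~\ref{carry}(3), we can prolong $\alpha$ at
both ends to an arc $\widehat\alpha\subset F^{-1}(0)$ that is properly embedded
in the ball and meets $\Sigma$ only in $\alpha$. After a small isotopy,
$\widehat\alpha$ is real-analytic and transverse to $\partial\Sigma$ and to the
sphere. Let $\xi$ be a holomorphic coordinate on $F^{-1}(0)$ near
$\widehat\alpha$ that maps $\widehat\alpha$ onto $[-1,1]$.

Let $\ell_\pm$ be complex affine functions that vanish at the respective ends of
$\widehat\alpha$ and have positive real part on the rest of the closed ball. On
$F^{-1}(0)$ these zeros are simple, so $\ell_+\ell_-\,\xi/(1-\xi^2)$ is
holomorphic near $\widehat\alpha$. By Runge's theorem for affine curves, we can
approximate it by a polynomial $q$, uniformly on a disk neighborhood of
$\widehat\alpha$ in $F^{-1}(0)$. Put
\[
\eta=q/(\ell_+\ell_-).
\]
This function is holomorphic on the convex domain
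$\Omega=\{\Re\ell_+>0,\ \Re\ell_->0\}$, which contains $W$. If the approximation
is close, $q$ does not vanish at the ends of $\widehat\alpha$, so $\eta$ is a
holomorphic map to the Riemann sphere near all of $\widehat\alpha$.

As a map to the Riemann sphere, $\xi/(1-\xi^2)$ has non-zero derivative on
$[-1,1]$, and it maps $(-1,1)$ diffeomorphically onto $\R$. Lift the path
$[-\infty,\infty]$ through $\eta|F^{-1}(v)$, using the inverse function theorem.
If the approximation is close and $b>0$ is small, we obtain open arcs
$\alpha_v\subset F^{-1}(v)$, depending smoothly on $v\in[0,b]$, whose closures
are $C^1$-close to $\widehat\alpha$. The function $\eta$ maps each $\alpha_v$
diffeomorphically onto $\R$, and $(F,\eta)$ is locally biholomorphic along it.
The ends of $\alpha_v$ lie on the lines $\ell_\pm=0$, and $\widehat\alpha$ is
transverse to $\partial\Omega$ at its ends, so $\alpha_v\subset\Omega$. The arc
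$\alpha_0\cap\Sigma$ is isotopic to $\alpha$.

Take $b$ so small that $(0,b]$ misses the $\gamma_j$. Then shrink $Q$ so that it
meets $[0,b]$ in a proper initial segment.

\smallskip\noindent\emph{Step 2: the new function.}
For $\e>0$ put
\[
x=\frac{\e F}{b-F},\qquad y=\e\eta,\qquad G=x(1-x-y^2).
\]
As $\e\to0$, the function $G/\e$ tends to $F/(b-F)$ uniformly near $W$. So for
small $\e$ we have $|y|<1$ on $\Sigma$, and $G$ has a piece $W'\cong W(\omega)$
close to $W$, with fiber $\Sigma$ over $0$. It has vanishing paths $\gamma_j'$,
with vanishing cycles $c_j$, such that $\e^{-1}\gamma_j'$ is close to the image of
$\gamma_j$ under $v\mapsto v/(b-v)$. This M\"obius map takes $[0,b)$ onto
$[0,\infty)$. So the positive real axis leaves $0$ between $\gamma_n'$ and
$\gamma_1'$, and does not meet the $\gamma_j'$ again. Fix such an $\e$.

\smallskip\noindent\emph{Step 3: the new vanishing cycle.}
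The map $(x,y)$ takes $\bigcup_{0\le v<b}\alpha_v$ diffeomorphically onto the
half-plane $\{x\ge0\}\subset\R^2$, and is locally biholomorphic along it. Let $D$
be the disk in this union that corresponds to $\{0\le x\le1-y^2\}$. The function
$G$ vanishes on $\partial D$ and is positive on $\Int D$. Its only critical point
in $\Int D$ is a non-degenerate maximum at $(x,y)=(\frac12,0)$, with value
$\frac14$. Hence, for $0<t<\frac14$, the oval $c=D\cap G^{-1}(t)$ is the
vanishing cycle of the path $[t,\frac14]$.

For small $t$, the fiber $\Sigma_t$ of $W'$ over $t$ is a copy of $\Sigma$. As
$t\to0$, the oval converges to $\partial D$, and it does so smoothly away from the
corners $(0,\pm1)$. The corners lie outside $\Sigma$, and
$\partial D\cap\Sigma=\alpha_0\cap\Sigma$. So for small $t$ the oval meets
$\Sigma_t$ in one arc, isotopic to $\alpha$. The union of $\Sigma_t$ and a
neighborhood of $c$ in $G^{-1}(t)$ is therefore $\Sigma$ with a band attached at
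the ends of $\alpha$. Drag the common endpoint of the $\gamma_j'$ from $0$ to
$t$. These paths, followed by $[t,\frac14]$, have vanishing cycles
$c_1,\dots,c_n,c$. This is the stabilized word.

\smallskip\noindent\emph{Step 4: approximation.}
The function $y$ is a locally uniform limit of polynomials on the convex domain
$\Omega\supset W\cup D$. The compact set $Q\cup F(D)\subset\C$ misses $b$ and has
connected complement, so near $W\cup D$ the function $x$ is a uniform limit of
polynomials in $F$. Hence $G$ is a uniform limit of generic polynomials near
$W'\cup D$. Any neighborhood of $D$ contains a piece of $G$ over a thin disk
about $[t,\frac14]$, whose fiber is an annulus around $c$. This piece and $W'$
both persist under close approximation. After moving $t$ and the paths slightly,
to avoid the other critical values, we see that the approximating polynomial
carries the stabilized word.
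\end{proof}

\begin{lem}\label{round}
Let $W\to Q$ be a piece of a polynomial $F$. Then there are a compact strictly
pseudoconvex domain $X\subset\C^2$, diffeomorphic to $W$ with its corners
rounded, and a polynomial whose Milnor map on $\partial X$ is the boundary open
book of $W$.
\end{lem}

\begin{proof}
Choose a real-analytic arc in $\Int Q$ whose interior contains the critical values
of $F|W$. Compose $F$ with a conformal map, defined near the arc, that takes the
arc to a real interval $I$. Call the composite $F_1$. Let $r\le0$ be a function on
$W$ that vanishes exactly on the horizontal boundary, with $dr\ne0$ there. Put
\[
\rho_1=e^{Ar}-1+B(\Im F_1)^2 .
\]
Along the compact set $H=\{r=0\}\cap F_1^{-1}(I)$, the form $dr$ is non-zero on
$\ker dF$. So the Levi form of $e^{Ar}$ is positive on $\ker dF$ if $A$ is large.
The Levi form of $(\Im F_1)^2$ is semipositive, with kernel $\ker dF$. So if $B$
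is then chosen large, $\rho_1$ is strictly plurisubharmonic near $H$.

Let $E$ be a thin closed elliptical disk whose major axis lies in $\Int I$ and
contains the critical values in its interior. If $E$ is thin enough, the
hypersurface $\{\rho_1=0\}\cap F_1^{-1}(E)$ lies close to $H$ and is transverse to
the fibers. Then $\{\rho_1\le0\}\cap F_1^{-1}(E)$ is a piece isomorphic to $W$.
Let $f$ be the composite of $F_1$ with a Riemann map of $E$ onto the unit disk,
chosen so that $0$ is a regular value. The Riemann map extends conformally across
$\partial E$.

Round the corner by taking a regularized maximum $\rho$ of $\rho_1$ and
$|f|^2-1$. Near $\{\rho=0\}$ the function $\rho$ is plurisubharmonic, and
\[
d\rho=\lambda\,d\rho_1+(1-\lambda)\,d|f|^2,\qquad0\le\lambda\le1,
\]
with $\lambda=1$ except where $|f|$ is close to $1$. Where $\lambda>0$, the form
$d\rho$ is non-zero on $\ker df$, so $f|\{\rho=0\}$ is a submersion. Where
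$\lambda=0$, the forms $d\rho$ and $d\arg f$ are independent. So $f/|f|$ is an open
book on $\{\rho=0\}$, namely the boundary open book of the piece. This remains
true when we add a small positive multiple of $|z|^2+|w|^2$ to $\rho$, which makes
the boundary strictly pseudoconvex. It also remains true when we use Runge's
theorem to replace $f$ by a nearby polynomial in $F$.
\end{proof}

\begin{proof}[Proof of the Realization Theorem]
If $W(\omega)$ is $D^4$, the curves of $\omega$ form a basis of $H_1(\Sigma)$, so
Theorem~\ref{moves} applies. The polynomial $z$ carries $(D^2;\emptyset)$. By
Lemmas~\ref{carry}(2) and \ref{stabilize}, some generic polynomial carries
$\omega$. Now apply Lemmas~\ref{carry}(1) and \ref{round}.
\end{proof}

\begin{proof}[Proof of the Fibration Criterion]
Clearly (b) implies (c), and (c) implies (a) by Cor.~\ref{basis}. Assume (a). A
twist about a null-homologous curve is either trivial or, by the chain relation
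\cite[\S4.4]{FM}, a product of right-handed twists about non-separating curves. So
the open book of $L$ is the boundary of $W(\omega)$ for a word $\omega$ as in
Theorem~\ref{moves}. Then $W(\omega)$ is $D^4$, and the Realization Theorem gives
(b).
\end{proof}

\begin{hist}
That the total spaces of Lefschetz fibrations with homologically non-trivial
vanishing cycles are Stein is due to Loi and Piergallini \cite{LP} and to Akbulut
and Ozbagci \cite{AO}. The uniqueness statement proved in \cite{BHH} was
conjectured by Giroux and Pardon \cite{GP}. The step added here is
Lemma~\ref{stabilize}, which keeps the whole sequence of moves among polynomials
on $\C^2$.
\end{hist}

\section{Milnor maps from closed braids}\label{braids}

From now on $S^3$ is the unit sphere in $\C^2$.

\begin{construction}
Let $G$ be a polynomial whose Milnor map on $S^3$ is a fibration, with binding $J$.
Let $d\ge2$ and
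\[
P(p,u)=u^d+a_1(p)u^{d-1}+\dots+a_d(p),
\]
where the $a_j$ are polynomials on $\C^2$. Assume that, for each $p\in J$, both
$P(p,\cdot)$ and $\partial_uP(p,\cdot)$ have simple roots. Then $\beta=\{P=0\}$ and
$\beta'=\{\partial_uP=0\}$ are disjoint closed braids in $J\times\C$. Put
\[
F_\e(p)=\e^dP\bigl(p,G(p)/\e\bigr).
\]
\end{construction}

\begin{lem}\label{squeeze}
Suppose that $\arg P$, restricted to $\beta'$, has exactly $k$ critical points, all
non-degenerate. Then for small $\e>0$ the Milnor map of $F_\e$ has exactly $k$
critical points, all non-degenerate. Its link is the satellite of $J$ with pattern
$\beta$, in the framing given by a page.
\end{lem}

\begin{proof}
Choose a tubular neighborhood of $J$ in $S^3$ on which $G$ is the normal
coordinate. Let $Z$ be a vector field on $S^3$ that is the rotation field near $J$
and satisfies $Z(\arg G)=1$ off $J$. Then $ZG/G$ is bounded. Write
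$F_\e=G^d(1+E)$, where $E=\sum_ja_j\,(\e/G)^j$. Where $|G|\ge R\e$, both $E$ and
$ZE$ are $O(1/R)$, uniformly in $\e$. So if $R$ is large, then $F_\e\ne0$ and
$Z(\arg F_\e)>0$ there. Fix such an $R$, with $|u|<R$ on $\beta\cup\beta'$.

The coordinate $u=G/\e$ identifies the region $|G|\le R\e$ with
$J\times\{|u|\le R\}$. On it $\e^{-d}F_\e$ converges smoothly to $P$ as $\e\to0$.
The limit vanishes transversally along $\beta$. The critical points of $\arg P$ lie
on $\beta'$, and are exactly those of its restriction to $\beta'$. They are
non-degenerate, because the Hessian in the $u$-direction is non-degenerate along
$\beta'$. All of this persists for small $\e$.
\end{proof}

Let $T\subset\C$ be a tree with $d$ vertices. For each edge $e$, let $\sigma_e$ be
the positive half-twist about $e$, in the braid group of the vertices. A braid is
\emph{$T$-positive} if it is a product $\sigma_{e_1}\cdots\sigma_{e_m}$ in which
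every edge occurs. Rudolph \cite{Rudolph01} showed that the boundaries of positive
Hopf-plumbed baskets are exactly the closures of $T$-positive braids. Non-split
closed positive braids are the case where $T$ is a path.

\begin{proof}[Proof of the Basket Theorem]
Let $\sigma_{e_1}\cdots\sigma_{e_m}$ be $T$-positive. We may assume $d\ge2$.

There is a cyclic order on the edges of $T$ that induces the counterclockwise order
at each vertex. To see this, remove a terminal edge, order the remaining edges by
induction, and reinsert the removed edge just after its predecessor at the vertex
where it was attached. Choose distinct points $b_e$ on the unit circle in this
cyclic order. To $b_e$, reached from $0$ along a radius, assign the transposition
of the ends of $e$. The product of these $d-1$ transpositions is a $d$-cycle. By
the Riemann existence theorem, they are the monodromy of a polynomial $p_0$ of
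degree $d$ with critical values $b_e$. We may take $p_0$ monic, with roots summing
to zero. For each $e$, two lifts of $[0,b_e]$ meet at a critical point, and form an
arc joining two roots. These arcs form a tree isomorphic to $T$, with the same
cyclic order at each vertex. After an isotopy of $T$, we may identify the two
trees.

The map $\mu(\zeta)=(\zeta-i)/(\zeta+2i)$ takes the closed upper half-plane
$\overline{\mathbb H}$, with $\infty$ included, onto the disk $\Delta$ with diameter
$[-\frac12,1]$. We have $\mu(\infty)=1$. Since $0\in\Int\Delta$, the argument of
$\mu$ has positive derivative along the circle $\partial\overline{\mathbb H}$. For
large $N$ put
\[
v_e(\zeta)=b_e\prod_{j:\,e_j=e}\mu\bigl(N(\zeta-j)\bigr).
\]
Every edge occurs in the word, so every $\arg v_e$ has positive derivative along
$\partial\overline{\mathbb H}$. The $j$th factor is uniformly close to $1$ where
$|\zeta-j|\ge\frac13$. So, at any $\zeta\in\overline{\mathbb H}$, at most one value
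$v_e(\zeta)$ fails to be close to $b_e$, and that value is close to the disk
$b_e\Delta$. This disk meets the unit circle only at $b_e$. Hence the values
$v_e(\zeta)$ are pairwise distinct.

Consider the monic polynomials of degree $d$ with roots summing to zero and with
$d-1$ distinct critical values. The map that sends such a polynomial to its set of
critical values is a holomorphic covering of the space of $(d-1)$-element subsets
of $\C$ \cite{Looijenga}. Since $\overline{\mathbb H}$ is simply connected, there is
a family $p_\zeta$, holomorphic near $\overline{\mathbb H}$, with critical values
$v_e(\zeta)$ and equal to $p_0$ at $\zeta=\infty$.

We identify the braid traced by the roots of $p_\zeta$ along
$\partial\overline{\mathbb H}$. The loop of critical values is homotopic, through
loops of distinct non-zero values, to a concatenation of $m$ loops. In the $j$th of
these, with $e=e_j$, only $b_e$ moves, and it goes once counterclockwise around
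$\partial(b_e\Delta)$. This loop contracts inside $b_e\Delta$, so it lifts to a
closed loop of polynomials. Inside $b_e\Delta\setminus\{0\}$ it is homotopic to the
loop that runs in along the radius, circles $0$, and runs back. Along the lift of
that loop, the two ends of $e$ approach each other along $e$, make a
counterclockwise half-turn, and return. So the braid is
$\sigma_{e_1}\cdots\sigma_{e_m}$.

Identify $\overline{\mathbb H}$ with $\{|z|\le1\}$, and approximate the coefficients
of $p_\zeta$ by polynomials in $z$. Lemma~\ref{squeeze} now applies, with $G=w$ and
$k=0$.
\end{proof}

The knot in (Q4) is a closed positive braid \cite[Example~5]{HR}, so it is \good. So
are all prime strongly quasipositive fibered knots with at most $12$ crossings, since
they bound positive Hopf-plumbed baskets by a result of Bode and Tru\"ol \cite{BT}.

\begin{hist}
Squeezing a braid toward an unknot is a device of Rudolph \cite{Rudolph83}. The
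criterion that the critical values have monotone arguments, and the lifting of loops
of critical values, are used by Bode and Dennis \cite{BD} and by Bode \cite{Bode} to
obtain polynomials in $z,\bar z,w$. Here the loop is made to bound a holomorphic disk
of \emph{distinct} critical values, which removes $\bar z$.
\end{hist}

\section{Knots that are not M-M--good}\label{bad}

Let $K_0$ be the $(2,1)$-cable of the right-handed trefoil. It is a strongly
quasipositive fibered knot \cite{Hedden}, of genus $2$, with Alexander polynomial
$t^4-t^2+1$.

\begin{thm}\label{nofibration}
Let $K$ be a strongly quasipositive fibered knot that has a connected summand,
possibly $K$ itself, with Alexander polynomial $t^4-t^2+1$. Then $K$ is not the
binding of a Milnor fibration on the boundary of any Stein ball.
\end{thm}

\begin{proof}
The page $S$ is a boundary-connected sum of surfaces $S'$ and $S''$ along an arc
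$\alpha$ fixed by the monodromy $\psi$. Here $S'$ has genus $2$, and $\psi$ acts on
$H_1(S')$ with characteristic polynomial $t^4-t^2+1$. Suppose that $K$ is the binding
of a Milnor fibration. By Cor.~\ref{basis}, $\psi=\tau_{c_n}\cdots\tau_{c_1}$, where
the $c_j$ form a basis of $H_1(S)=H_1(S')\oplus H_1(S'')$.

The isotopy classes of arcs starting at a given boundary point are totally ordered,
and a right-handed Dehn twist moves each class weakly to the right \cite[\S2]{HKM}.
Since $\psi$ fixes $\alpha$, so does every $\tau_{c_j}$. Hence every $\tau_{c_j}$ fixes
the isotopy class of a curve $\gamma\subset S'$ parallel to $\partial S'$. Geometric
intersection numbers satisfy $i(\tau_c\gamma,\gamma)=i(c,\gamma)^2$
\cite[Proposition~3.2]{FM}, so each $c_j$ can be made disjoint from $\gamma$. Its class
then lies in $H_1(S')$ or in $H_1(S'')$. Exactly four of the classes lie in $H_1(S')$,
and they form a basis of it.

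So $\psi$ acts on $H_1(S';\Z/2)$ as a product of four non-trivial transvections. These
transvections belong to a single conjugacy class, which generates
$\operatorname{Sp}(4,\Z/2)\cong\mathfrak S_6$. They are therefore odd permutations, and
$\psi$ is an even one.

On the other hand, $H_1(S';\Z)$ is a torsion-free module of rank one over the Dedekind
ring $\Z[t]/(t^4-t^2+1)$. Therefore
\[
H_1(S';\Z/2)\cong(\Z/2)[t]/(t^2+t+1)^2,
\]
and $t$ acts on this module with order $6$. But the elements of order $6$ in
$\mathfrak S_6$ have cycle type $(6)$ or $(3,2,1)$, and both types are odd.
\end{proof}

\begin{cor}\label{answers}
For every $g\ge2$ there is a strongly quasipositive fibered knot of genus $g$ that is
not \good. The answers to \textup{(Q1)}, \textup{(Q2)} and \textup{(Q3)} are negative.
\end{cor}

\begin{proof}
Let $K$ be the connected sum of $K_0$ and $g-2$ right-handed trefoils. It is fibered
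and strongly quasipositive \cite{Rudolph98}, hence a transverse $\C$-link. The Milnor
maps of \cite[Construction~1]{HR} come from meromorphic functions $F$ whose zeros and
poles form a reduced curve transverse to $S^3$. If the link is a knot, then either the
zeros or the poles miss $S^3$. They then miss $D^4$, because $\C^2$ contains no compact
curve. So $F$ or $1/F$ is holomorphic near $D^4$. Replacing $F$ by $1/F$ reverses the
orientation of the knot, which does not affect the hypothesis of
Theorem~\ref{nofibration}. So no Milnor map of $K$ is a fibration.
\end{proof}

\begin{example}
A Morse map on a link complement has an even number of critical points
\cite[Proposition~1]{HR}. So a Milnor map for $K_0$ that is Morse has at least two. We
show that two occur.

The weighted-homogeneous polynomial $G=\sqrt2\,z^3-w^2$ fibers the trefoil
$J=\{(s^2,s^3)/\sqrt2:|s|=1\}$. Put $H=\sqrt2\,w+2\sqrt2\,z-\frac{32}{27}$ and
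$P=u^2-H$. On $J$,
\[
H=s^3+2s^2-\tfrac{32}{27}=\bigl(s-\tfrac23\bigr)\bigl(s+\tfrac43\bigr)^2 .
\]
This winds once around $0$, so the satellite of $J$ with pattern $\{P=0\}$ is $K_0$. On
$\beta'=\{u=0\}$ we have $P=-H$. With $s=e^{i\vartheta}$,
\[
\frac{d}{d\vartheta}\arg H=\Re\frac{3}{1+\frac23\bar s-\frac89\bar s^{\,2}},
\]
which is a positive multiple of $17+6\cos\vartheta-16\cos^2\vartheta$. The quadratic
$17+6c-16c^2$ is negative at $c=-1$ and positive at $c=1$, so it has exactly one root in
$(-1,1)$, and that root is simple. Thus $\arg H$ has two critical points, both
non-degenerate. By Lemma~\ref{squeeze}, for small $\e$ the Milnor map of $G^2-\e^2H$ is a
Morse map for $K_0$ with exactly two critical points.
\end{example}

\begin{hist}
Melvin and Morton \cite{MM} showed that $K_0$ is not a plumbing of Hopf bands. Baker,
Etnyre and Van Horn-Morris \cite[Theorem~1.1]{BEV} showed that its monodromy is not
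positive. For $K=K_0$, their theorem can replace the parity argument in the proof of
Theorem~\ref{nofibration}.
\end{hist}

\end{document}
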